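\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\ia}{{\rm({\it i\/})}}
\newcommand{\ii}{{\rm({\it ii\/})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\SL}{\widetilde{\mathrm{SL}}_2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Periodic minimal hypersurfaces with hyperbolic quotient]
{Embedded periodic minimal hypersurfaces in $\R^4$ with hyperbolic quotient}
\author{Claude}
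\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every flat $4$-torus contains an embedded minimal hypersurface diffeomorphic to a closed hyperbolic $3$-manifold. We also determine all Thurston geometries which occur in this way: in every flat $4$-torus they are $\R^3$, $\Hy^2\times\R$, $\SL$, and $\Hy^3$. The examples arise from Tkachev's singular periodic hypersurface by smoothing each of its Clifford cone points to a prescribed side.
\end{abstract}
\maketitle

\section{Introduction}

The quotient of a non-flat triply periodic minimal surface by its lattice has negative Euler characteristic, and so it carries a hyperbolic structure. By work of Meeks \cite{mee} and Traizet \cite{tra}, every flat $3$-torus contains embedded examples of each genus $g\ge3$. Much less is known in higher dimensions, where the general theory goes back to Nagano and Smyth \cite{nasm}. Grosse-Brauckmann and K\"ursten \cite{gk} obtain embedded $n$-periodic surfaces in $\R^n$ by Schwarz reflection of a patch in a cube. Choe and Hoppe \cite{chho} apply Schwarz reflection to hypersurfaces.
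\smallskip

Here we study periodic hypersurfaces of $\R^4$. Their quotients are $3$-manifolds, so the natural counterpart of uniformization is Thurston's list of eight geometries \cite{sco}.
\begin{definition}
A geometry \emph{occurs} in a flat $4$-torus if the torus contains a smooth, closed, connected, embedded minimal hypersurface which is diffeomorphic to a manifold with this geometry.
\end{definition}
Subtori give $\R^3$, and cylinders over triply periodic surfaces give $\Hy^2\times\R$. Our problem is: \emph{Which other geometries occur, and is hyperbolic geometry among them?} Betti numbers leave only $\Hy^3$ and $\SL$ as candidates. Neither can arise from Schwarz reflection across planes. Indeed, if a periodic hypersurface contains a plane, then the fundamental group of its quotient has a subgroup $\Z^2$ which injects into homology, and both geometries exclude this.

We show in Thm.~\ref{th:main} that \emph{both $\Hy^3$ and $\SL$ occur in every flat $4$-torus.} For an open set of tori, the $\SL$ example is the unit tangent bundle of the surface of genus two.
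\smallskip

The construction begins in Sect.~\ref{se:sing} with an explicit periodic minimal hypersurface $\Sigma$ due to Tkachev \cite{tka}. It has one octahedral patch in each cube of a tessellation, with Clifford cone singularities at the vertices. Each cone can be smoothed to either of two sides, and the resulting topology depends on a pattern of signs, much as in Viro's patchworking \cite{vir}. In Sect.~\ref{se:top} we exhibit a hyperbolic pattern and an $\SL$ pattern.

To make the smoothings minimal we insert small copies of a hypersurface of Alencar \cite{ale}. The Clifford cone is unstable, and the sizes of these necks must match oscillating Jacobi fields of $\Sigma$. In Sect.~\ref{se:jac} we prove that $\Sigma$ is nondegenerate in the required sense. In Sect.~\ref{se:match} we solve the matching condition with odd degree, using symmetry and a transcendence theorem of Ax. The gluing is done in Sect.~\ref{se:min}. The non-zero degree lets us vary the lattice, and this leads to all tori.

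The geometric structures are not the induced metrics, and all our hyperbolic examples cover one manifold. Oscillation about unstable cones is familiar from Hsiang's equivariant constructions \cite{hsi}. Gluing in weighted spaces is also a known technique; see \cite{masm} for minimizing cones. In the round $\Sp^4$, continuous symmetries have produced embedded minimal $3$-tori \cite{casc} and circle bundles \cite{wan}. We know of no earlier hyperbolic minimal hypersurface of a flat $4$-torus or of $\Sp^4$.

\section{The singular hypersurface and sign patterns}\label{se:sing}

Let $u$ solve $u''=-\sin u$ with $u(0)=\frac\pi2$, $u'(0)=0$, so that $u'^2=2\cos u$. The function $u$ is even and decreases from $\frac\pi2$ to $-\frac\pi2$ on an interval $[0,d]$. It satisfies $u(x+d)=-u(x)$. On $\R^4$ we set
\[
 u_k:=u(x_k),\qquad X_k:=2\cos u_k,\qquad F:=\sum u_k,\qquad W:=|\nabla F|^2=\sum X_k .
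\]
The mean curvature of a level set of $F$ is a multiple of $\sum_{j<k}\sin(u_j+u_k)$. On $F=0$ these terms cancel in pairs. Hence $\Sigma:=\{F=0\}$ is minimal, with normal $\nu:=\nabla F/|\nabla F|$. Up to similarity it is the hypersurface of~\cite{tka}.

The critical points of $F$ are the vertices $d\Z^4$ of a cube tessellation; we write them as integer vectors, in units of $d$. A vertex $q$ lies on $\Sigma$ if and only if exactly two of its coordinates $q_i,q_j$ are odd. We then say that $q$ has \emph{type} $ij$. In coordinates centred at $q$,
\[
 F=\tfrac12\bigl(|x'|^2-|x''|^2\bigr)+O(r^4),\qquad x'=(x_i,x_j),\quad x''=(x_k,x_l),\quad r=|x|.
\]
So near $q$, the hypersurface $\Sigma$ is a normal graph of size $O(r^3)$ over the Clifford cone $\cC=\{|x'|=|x''|\}$. All such estimates include derivatives, each of which costs a factor $1/r$.

We work in the torus
\[
 T:=\R^4/\Lambda,\qquad \Lambda:=2d\,\bigl\{v\in\Z^4\mid v_1+v_2+v_3+v_4\text{ even}\bigr\},
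\]
and write $\Sigma$ for the quotient as well. Its singular set $P$ consists of the twelve points $e_i\pm e_j$, two for each type. The four points of complementary types $ij$, $kl$ form a \emph{class}. We extend $r$ to a positive function on $T\setminus P$.

The involution $\iota(x)=-x$ of $T$ fixes each point of $P$. We call $\iota$-invariant functions \emph{even}. The hyperplanes of the tessellation are mirror planes of $\Sigma$. Such a reflection fixes $q\in P$ if the hyperplane has the parity of the corresponding coordinate of~$q$. Otherwise it exchanges $q$ with the other point of the same type.

\begin{definition}
A \emph{sign pattern} is a map $\sigma\colon P\to\{\pm1\}$. Let $\chi$ be a cut-off function with small support, equal to $1$ near $0$, and let $\delta>0$ be sufficiently small. Define $F_\sigma$ by adding $\delta\,\sigma(q)\,\chi\bigl(\sum|u_k-u_k(q)|\bigr)$ to $F$ near each $q\in P$. We set $M_\sigma:=\{F_\sigma=0\}\subset T$.
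\end{definition}

We label the facet $u_k=\pm\frac\pi2$ of any cube by $k^\pm$. The points of $P$ are the centres of the squares of the coarser tessellation with vertices $2\Z^4$. Let $K_\sigma\subset T$ be the union of all its edges and of those squares for which $\sigma=+1$.

\begin{lemma}\label{le:patch}
\ia\ $M_\sigma$ is a smooth orientable hypersurface with connected preimage in $\R^4$. It meets each cube transversally in a simple polyhedron with eight faces $k^\pm$. The faces $j^+,k^-$ are adjacent for $j\ne k$. The vertex $q$ of type $ij$ makes $i^-,j^-$ adjacent if $\sigma(q)=+1$, and the complementary faces $k^+,l^+$ adjacent if $\sigma(q)=-1$. There are no other adjacencies.\\
\ii\ $M_\sigma$ bounds a regular neighbourhood of $K_\sigma$.
\end{lemma}
\begin{proof}
\ia\ In the coordinates $u_k$ on a cube, $\Sigma$ is the regular octahedron $\sum u_k=0$. The function $F_\sigma$ is $C^1$-close to $\sum u_k$, and near the six vertices it differs from it by $\pm\delta$. So each vertex splits into an edge. This edge lies in $x'=0$ for $\sigma(q)=+1$ and in $x''=0$ for $\sigma(q)=-1$. Each patch meets all facets of its cube, which gives connectedness.

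\ii\ Since $\partial F_\sigma/\partial u_k>0$, the function $F_\sigma$ is a Morse function whose gradient flow moves each non-integer coordinate to the nearest even integer. Its stable manifolds are therefore the cells of the coarser tessellation. Those with positive critical value form $K_\sigma$, and they are the cores of the handles of $\{F_\sigma\ge0\}$.
\end{proof}

\section{Two sign patterns and their topology}\label{se:top}

\subsection{A hyperbolic pattern}
Let $\sigma_1$ be $+1$ on the types $12,34$ and $-1$ on the types $13,24$. On each of the types $14,23$ let it take both values.

\begin{proposition}\label{pr:hyp}
$M_{\sigma_1}$ admits a hyperbolic metric.
\end{proposition}
\begin{proof}
Number the faces
\[
 1^-,\ 2^-,\ 3^+,\ 1^+,\ 4^-,\ 3^-,\ 2^+,\ 4^+
\]
in this order by $0,\dots,7\in\Z_8$. By Lemma~\ref{le:patch}, faces are adjacent if their numbers differ by $\pm1$ or $\pm2$. Each patch has exactly two more adjacencies, which we call diagonals. The vertex of type $14$ gives $\{0,4\}$ or $\{2,6\}$, and the vertex of type $23$ gives $\{1,5\}$ or $\{3,7\}$. The first vertex lies on the even faces and the second on the odd ones. From the action of the reflections on $P$ we obtain:
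\begin{equation}\label{flip}
 \text{Crossing the face $j$ changes the diagonal of parity $j+1$.}
\end{equation}

Four patches meet along each edge and eight at each vertex. So the dual decomposition of the universal cover of $M_{\sigma_1}$ is a $3$-dimensional cube complex~$Y$. Its edges are labelled by $\Z_8$, and parallel edges have equal labels. Each vertex link is a square antiprism with one diagonal in each of its two squares. This is a flag complex, so $Y$ is CAT(0) by Gromov's criterion \cite[II.5]{brha}, and $M_{\sigma_1}$ is aspherical.

Suppose $Y$ is not Gromov hyperbolic. Then arbitrarily large square grids embed isometrically in its $1$-skeleton \cite[Thm.~3.1]{gen}. The hyperplanes of the convex hull of such a grid form two mutually crossing families. So the hull is the product $I\times J$ of the hulls of two sides \cite[Lemma~2.5]{casa}. Since $\dim Y=3$ we may assume that $J$ is a path. As $I$ is not a single cube, it has two edges at a common vertex which do not span a square. Their labels $i,i'$ are non-adjacent in every link along the corresponding copy of $J$. At each interior vertex of this copy, the two labels of $J$ are non-adjacent common neighbours of $i$ and~$i'$.

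If $i'=i+4$, the only common neighbours are $i\pm2$, and these are joined by a diagonal. So we may assume $i'=i+3$. The possible common neighbours are then $i+1$, $i+4$, $i-1$, $i+2$. The non-adjacent pairs among them form the path
\[
 (i+1)\;-\;(i+4)\;-\;(i-1)\;-\;(i+2),
\]
and so the labels of $J$ form a walk on this path.

The label $i+4$ requires the diagonal $\{i,i+4\}$, and the label $i-1$ requires $\{i-1,i+3\}$. By \eqref{flip}, neither label can recur after two steps of the walk. But every walk with five terms has such a recurrence: either one of its three middle terms is an end of the path, or these terms alternate between $i+4$ and $i-1$. Thus $J$ has at most four edges, a contradiction.

Consequently $\pi_1(M_{\sigma_1})$ contains no $\Z^2$. By Perelman's geometrization theorem, a closed orientable aspherical $3$-manifold with this property is hyperbolic; see \cite[Sect.~1.7]{afw}.
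\end{proof}

\subsection{A circle bundle}
Let $\sigma_2$ be $+1$ at the four points $e_1+e_3$, $e_3+e_2$, $e_2+e_4$, $e_4-e_1$, and $-1$ at the other eight.

\begin{proposition}\label{pr:sl}
$M_{\sigma_2}$ is the unit tangent bundle of the surface of genus two. In particular, it has the geometry $\SL$.
\end{proposition}
\begin{proof}
The complex $K=K_{\sigma_2}$ has two vertices, eight edges, and four squares. Its link at $0$ is the cycle
\[
 e_1,\ e_3,\ e_2,\ e_4,\ -e_1,\ -e_3,\ -e_2,\ -e_4 .
\]
The link at the other vertex results from reversing $e_3$ and $e_4$. In both cases a linear map to $\R^2$ sends the link to a regular octagon. So $K$ is locally a graph over a plane, and hence a locally flat closed surface, with $\chi(K)=-2$.

Since $K$ contains all edges, $H_1(K)\to H_1(T)=\Z^4$ is onto. Therefore $K$ is orientable of genus two, and this map is an isomorphism. In a symplectic basis, $[K]=a_1\wedge b_1+a_2\wedge b_2\in H_2(T)$, which has self-intersection $\pm2$. By Lemma~\ref{le:patch}\ii, $M_{\sigma_2}$ is the circle bundle over $K$ with this Euler number.
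\end{proof}

\section{Bounded Jacobi fields}\label{se:jac}

Let $L=\Delta+|A|^2$ be the Jacobi operator of $\Sigma\setminus P$. Solutions of $L\phi=0$ are \emph{Jacobi fields}. This section proves:

\begin{theorem}\label{th:nondeg}
Every bounded even Jacobi field on $\Sigma\setminus P\subset T$ vanishes.
\end{theorem}

Every neighbourhood of a cone point is unstable, so positive supersolutions alone cannot prove this. We use them away from the cones. Near a cone we show that a bounded solution has small means on cross-sections, which makes its energy there positive.

\subsection{Coordinates on a patch}
On $\Sigma_0:=\Sigma\cap[0,d]^4$ we write
\[
 (u_1,u_2,u_3,u_4)=(a+b+c,\ a-b-c,\ -a+b-c,\ -a-b+c),
\]
so that $\Sigma_0=\{|a|+|b|+|c|\le\frac\pi2\}$. Permutations and sign changes of $a,b,c$ are isometries. Let $s_1,s_2$ be the first two elementary symmetric functions of $\sin^2a,\sin^2b,\sin^2c$, and set
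\begin{gather*}
 p:=\sin a,\qquad \alpha:=\operatorname{artanh}p,\qquad \mu:=\sin a\sin b\sin c,\qquad C_\pm:=\cos(b\pm c),\\
 m:=\tfrac12(C_++C_-)=\cos b\cos c,\qquad t:=C_+C_-=1-\sin^2b-\sin^2c .
\end{gather*}
Since $|p|\le C_\pm\le1$, we have $|p|\le m\le1$ and $p^2\le t\le m^2$. The addition theorems give $W=8m\cos a$ and
\begin{gather*}
 \sum\sin u_k=-4\mu,\qquad \sum\sin^2u_k=4s_1-8s_2+16\mu^2,\\
 \sum X_k\sin^2u_k=W(s_1-4s_2+16\mu^2).
\end{gather*}
On the minimal level set $\Sigma$ we have
\begin{gather*}
 \langle\nabla u_j,\nabla u_k\rangle=X_j\delta_{jk}-\frac{X_jX_k}W,\qquad
 \Delta u_k=-\Bigl(1-\frac{X_k}W\Bigr)\sin u_k,\\
 W|A|^2=\sum\sin^2u_k-\frac2W\sum X_k\sin^2u_k+\Bigl(\sum\sin u_k\Bigr)^2 .
\end{gather*}
Substitution yields the following formulas, and their permuted versions:
\begin{equation}\label{basic}
\begin{gathered}
 W|\nabla a|^2=4t\cos^2a,\qquad W\langle\nabla a,\nabla b\rangle=-\sin2a\sin2b,\\
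 W\Delta a=-(1+2t)\sin2a,\qquad W|A|^2=2s_1=2(1+p^2-t),\\
 W|\nabla\alpha|^2=4t,\qquad W\Delta\alpha=-2p .
\end{gathered}
\end{equation}

\subsection{The estimate at a cone}
For $\Omega\subset\Sigma_0$ let $Q_\Omega(\phi):=\int_\Omega|\nabla\phi|^2-|A|^2\phi^2$. A bounded Jacobi field satisfies $|\nabla\phi|\le C/r$, so this integral is finite.

\begin{lemma}\label{le:cap}
Let $\phi$ be a bounded Jacobi field on the cap $U:=\{a\ge\frac\pi4\}\subset\Sigma_0$. Suppose it satisfies the Neumann condition on the faces of $\Sigma_0$ and is even in $b$ and in $c$. Then
\[
 Q_U(\phi)\ge1.03\int_{\{a=\pi/4\}}\phi^2\,|\nabla\alpha| .
\]
\end{lemma}
\begin{proof}
Write $[f](\alpha)$ for the integral of $f|\nabla\alpha|$ over a level set of $\alpha$, and let $\alpha_0$ be the level $a=\frac\pi4$. Set
\[
 \kappa:=[1],\qquad \bar\phi:=\frac{[\phi]}\kappa,\qquad
 \|f\|^2:=\int_Uf^2|\nabla\alpha|^2,\qquad
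 f_\alpha:=\frac{\langle\nabla f,\nabla\alpha\rangle}{|\nabla\alpha|^2}.
\]
By \eqref{basic}, $\Delta\alpha=D|\nabla\alpha|^2$ and $|A|^2=E|\nabla\alpha|^2$, where
\[
 D=-\frac p{2t}\in\Bigl[-\frac1{2p},-\frac p2\Bigr],\qquad
 E=\frac{1+p^2-t}{2t}\in\Bigl[\frac{p^2}2,\frac1{2p^2}\Bigr].
\]
On $U$ this gives $-0.71\le D\le-\frac13$ and $E\le1$. It also gives
\[
 |D+\tfrac12|\le\tfrac14\cot^2a,\qquad |E-\tfrac12|\le\tfrac12\cot^2a,
\]
where $\cot^2a=\sinh^{-2}\alpha\le e^{-2(\alpha-\alpha_0)}$. Since $\nabla\alpha$ is tangent to the faces, $[f]'=[f_\alpha+Df]$. In particular, $\kappa(\alpha+y)\le e^{-y/3}\kappa(\alpha)$ for $y\ge0$.

\emph{The means are small.}
The solution of $f''-\frac12f'+\frac12f=0$ with $f(0)=0$, $f'(0)=1$ is $f(y)=\frac4{\sqrt7}e^{y/4}\sin\frac{\sqrt7y}4$. It satisfies $|f|\le ye^{y/4}$ and $|f'|\le(1+\frac y4)e^{y/4}$. Fix $\alpha_1\ge\alpha_0$ and apply Green's formula to $\phi$ and $f(\alpha-\alpha_1)$ on $\{\alpha\ge\alpha_1\}$. The second function is $O(r^{-1/2})$ and $\phi$ is bounded, so the cone point does not contribute. We obtain
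\[
 [\phi](\alpha_1)=-\int_0^\infty
 \Bigl[\bigl((D+\tfrac12)f'(y)+(E-\tfrac12)f(y)\bigr)\phi\Bigr](\alpha_1+y)\,dy .
\]
By the Cauchy--Schwarz inequality on each level set,
\[
 \bigl(\kappa^{1/2}|\bar\phi|\bigr)(\alpha_1)\le
 \int_0^\infty\Bigl(\frac14+\frac{9y}{16}\Bigr)e^{-23y/12}\,[\phi^2]^{1/2}(\alpha_1+y)\,dy .
\]
The kernel has integral $150/529<0.3$. Minkowski's inequality gives $\|\bar\phi\|\le0.3\|\phi\|$, that is, $\|\phi-\bar\phi\|^2\ge0.91\|\phi\|^2$.

\emph{A Poincar\'e inequality.}
Parameterize a level set by $(\theta_+,\theta_-)\in[0,\pi]^2$, where $\sin(b\pm c)=\cos a\cos\theta_\pm$. Its metric is $\cos a\,(d\theta_+^2/C_++d\theta_-^2/C_-)$. Let $\nabla'$ be its gradient. Up to the common factor $\sqrt{\cos a}\,d\theta_+d\theta_-$, the densities of $|\nabla\alpha|$ and $|\nabla'\phi|^2/|\nabla\alpha|$ on the level set are
\[
 \frac1{\sqrt{2m}}\le\frac1{\sqrt{2p}}\qquad\text{and}\qquad
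 \sqrt{2m}\Bigl(\frac{\phi_{\theta_+}^2}{C_-}+\frac{\phi_{\theta_-}^2}{C_+}\Bigr)
 \ge\sqrt{1+p}\,\bigl(\phi_{\theta_+}^2+\phi_{\theta_-}^2\bigr).
\]
The function $\phi$ is invariant under the half-turn of the square. The least positive Neumann eigenvalue with this symmetry is $2$. As $2\sqrt{2p(1+p)}>3.1$ on $U$, we get $\int_U|\nabla'\phi|^2\ge3.1\|\phi-\bar\phi\|^2$.

Together with $E\le1$, the two steps show
\[
 Q_U(\phi)\ge\|\phi_\alpha\|^2+1.82\|\phi\|^2 .
\]
On the other hand, integration of $[\phi^2]'$ gives $[\phi^2](\alpha_0)\le2\|\phi\|\|\phi_\alpha\|+0.71\|\phi\|^2$. Hence $1.03\,[\phi^2](\alpha_0)\le\|\phi_\alpha\|^2+1.8\|\phi\|^2$, which proves the lemma.
\end{proof}

\subsection{Three supersolutions}
For $\eta\in\{\pm1\}^4$ let
\[
 h_\eta:=\prod(1+\eta_k\sin u_k)^{1/4}.
\]
This function vanishes only on the faces $u_k=-\eta_k\frac\pi2$. It satisfies the Neumann condition on the other four.

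\begin{lemma}\label{le:barrier}
There are functions with the following properties.\\
{\rm(1)} $h_1:=h_{(1,1,1,1)}$ satisfies $Lh_1<0$ in the interior of $\Sigma_0$.\\
{\rm(2)} On $\{a\le\frac\pi4\}$, away from the four closed faces with $a\le0$, the function $h_2$ is positive and locally $C^{1,1}$, and $Lh_2<0$.\\
{\rm(3)} On $\{|b|,|c|\le a\le\frac\pi4\}$ the function $h_3$ is positive and $Lh_3<0$. Its outward derivative on $a=|b|$ and $a=|c|$ is non-negative.\\
Both $h_2$ and $h_3$ satisfy the Neumann condition on the faces of $\Sigma_0$ with $a>0$, and $(\log h)_\alpha\ge-1.03$ on $a=\frac\pi4$.
\end{lemma}
\begin{proof}
As a function of $x_k$, the term $\ell_k:=\frac14\log(1+\eta_k\sin u_k)$ satisfies
\begin{gather*}
 u_k'\ell_k'=\tfrac12(\eta_k-\sin u_k),\qquad \ell_k''+\ell_k'^2=-\tfrac3{16}X_k,\\
 X_k\ell_k''=\tfrac12(\eta_k\sin u_k+\sin^2u_k)-1 .
\end{gather*}
Since $\Delta=\Delta_{\R^4}-\nabla^2_{\R^4}(\nu,\nu)$ on a minimal hypersurface,
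\begin{equation}\label{heta}
\begin{split}
 W\frac{Lh_\eta}{h_\eta}=2s_1+4-\frac3{16}W^2&-\frac14\Bigl(\sum(\eta_k-\sin u_k)\Bigr)^2\\
 &-\frac12\sum(\eta_k\sin u_k+\sin^2u_k),
\end{split}
\end{equation}
where $W^2=64(1-s_1+s_2-\mu^2)$.

(1) For $\eta=(1,1,1,1)$ the value of \eqref{heta} is $-12(1-s_1)-8s_2-6\mu$. It is negative in the interior, because $1-s_1\mp2\mu=(C_\pm-p)(C_\mp+p)>0$.

(2) For $\eta=(1,1,-1,-1)$ the value of \eqref{heta} is $-8+12s_1-8s_2-2pm$, and
\[
 \langle\nabla\log h_\eta,\nabla u_k\rangle=\tfrac12(\eta_k-\sin u_k)-2\mu X_k/W .
\]
Put $w:=\sin^2b\sin^2c$ and $R:=4(1-p^2)(1-t)-8w$. With \eqref{basic} we find
\begin{gather*}
 W\langle\nabla\log h_\eta,\nabla\log m\rangle=R,\qquad W|\nabla\log m|^2=R-8w,\\
 W\Delta\log m=R+6(1-t)-8(1-p^2),\\
 W\langle\nabla\log h_\eta,\nabla\alpha\rangle=4m-4pt,\qquad
 W\langle\nabla\log m,\nabla\alpha\rangle=4p(1-t).
\end{gather*}
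Therefore $h_2:=m^{-1}h_\eta\exp\int g(\alpha)\,d\alpha$ satisfies
\begin{equation}\label{htwo}
 W\frac{Lh_2}{h_2}=4p^2-2-2pm+(8m-10p)g+tG,\qquad G:=2+4g^2+4g',
\end{equation}
and $(\log h_2)_\alpha=(m-p)/t+g\ge g$. Let $v:=\tan^2a=\sinh^2\alpha$. We choose the continuous function
\[
 g:=-\tfrac12\quad\text{for }p\le\tfrac12,\qquad\quad g:=-\tfrac14(1+3v)\quad\text{for }p\ge\tfrac12 .
\]
Then $g\ge-1$ for $a\le\frac\pi4$.

For $-1\le p\le\frac12$ we use $t\le m^2$ to bound \eqref{htwo} by $4p^2+5p-2-(2p+4)m+3m^2$. This is convex in $m\in[|p|,1]$. At $m=1$ it equals $4p^2+3p-3$. At $m=|p|$ it equals $5p^2+p-2$ for $p\ge0$ and $9p^2+9p-2$ for $p\le0$. All three values are negative.

For $\frac12\le p\le\frac1{\sqrt2}$ we have $v\in[\frac13,1]$ and $G=2+\frac14(1+3v)^2-6\sqrt{v+v^2}$. This is convex in $v$ and at most $-1$ at both ends. Using $m\ge p$ and $t\ge p^2$, we bound \eqref{htwo} by $p^2+2p-2<0$.

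(3) On this region $t\ge\frac12$. To see this, assume $|c|\le|b|$ and put $y:=\sin^2b\le\frac12$. The case $y\le\frac14$ is clear. Otherwise $|c|\le\frac\pi2-2|b|$ gives $1-t\le y+(1-2y)^2\le\frac12$.

By \eqref{basic} it follows that $W\Delta v=4t(2+4v)-4v\ge4(1+v)$ and $W|A|^2\le(1+3v)/(1+v)$. So $h_3:=\frac{15}4-v$ satisfies
\[
 W\,Lh_3\le-\frac{28v^2-9v+1}{4(1+v)}<0 .
\]
On $a=\frac\pi4$ we have $(\log h_3)_\alpha=-8\sqrt2/11>-1.03$. On $a=|b|$ the outward direction $\nabla(|b|-a)$ has negative scalar product with $\nabla a$ by \eqref{basic}, and $h_3$ decreases in $a$. The same holds on $a=|c|$.
\end{proof}

\subsection{Proof of Thm.~\ref{th:nondeg}}
The eight reflections in the facets of $[0,d]^4$ induce commuting involutions of $T$. We may therefore assume that the Jacobi field $\phi$ is symmetric or antisymmetric under each of them. On each face of $\Sigma_0$ it then satisfies a Neumann or a Dirichlet condition, and $Q_{\Sigma_0}(\phi)=0$.

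Let $h>0$ satisfy $Lh\le0$ on $\Omega\subset\Sigma_0$, away from the cone points and from boundary faces on which $\phi$ vanishes. Then
\begin{equation}\label{picone}
 Q_\Omega(\phi)\ge\int_\Omega h^2\Bigl|\nabla\frac\phi h\Bigr|^2-\int_\Omega\frac{Lh}h\phi^2
 +\int_{\partial\Omega}\phi^2\,\partial_n\log h ,
\end{equation}
where the last integral omits these faces. For functions vanishing near the excluded set this is an identity, by integration by parts. Our $\phi$ is a limit of such functions in energy, since a cut-off at distance $r$ from a cone costs $O(r)$. For the functions $h$ used below, Fatou's lemma then gives \eqref{picone}. By analyticity it will suffice to show that $\phi$ vanishes on an open set.

The Jacobi field $|\nu_k|$ vanishes only on the faces $k^\pm$, and it satisfies the Neumann condition on the others. Hence \eqref{picone} implies:
\begin{quote}
$(*)$\enspace Suppose $\phi$ vanishes on $\partial\Omega$, except on Neumann faces other than $k^\pm$. Then $\phi$ is a multiple of $\nu_k$ on $\Omega$. So $\phi=0$ if it has a zero in $\overline\Omega$ outside the faces $k^\pm$.
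\end{quote}

The product of the reflections in $k^+$ and $k^-$ is the same translation of $T$ for all~$k$. So opposite faces have equal conditions for all $k$, or different conditions for all~$k$. Since $\phi$ is even, an even number of the faces $k^+$ are Dirichlet faces. Up to symmetry this leaves four cases.

\emph{Case 1: Two or four pairs of opposite faces are Dirichlet.} Apply $(*)$ to $\Sigma_0$.

\emph{Case 2: The faces $k^-$ are Dirichlet and the faces $k^+$ are Neumann.} Apply \eqref{picone} with~$h_1$.

\emph{Case 3: The faces with $a\le0$ are Dirichlet and the others are Neumann.} We may assume that $\phi$ has a parity in $b$ and in $c$. If it is odd in one of them, say $b$, we apply $(*)$ to $\{b\ge0\}$ with $k=2$; the Neumann faces of this region are $1^+$ and $4^-$. If it is even in both, we add Lemma~\ref{le:cap} to \eqref{picone} for~$h_2$. The two boundary terms on $a=\frac\pi4$ have a non-negative sum. So $0\ge-\int_{\{a\le\pi/4\}}\phi^2Lh_2/h_2$, and $\phi=0$.

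\emph{Case 4: All faces are Neumann.} We may assume that $\phi$ has a parity in each of $a,b,c$. If it is odd in two of them, say $a$ and $b$, we apply $(*)$ to $\{a,b\ge0\}$ with $k=2$. If it is odd in $a$ only, we replace it by zero on $a\le0$ and use $h_2$ as in Case~3. Finally, let $\phi$ be even in all three. The patch is the union of six congruent regions, one being $\{|b|,|c|\le a\}$. On each we add Lemma~\ref{le:cap} to \eqref{picone} for $h_3$. This shows that each region has positive energy unless $\phi=0$, while the six energies sum to zero.\qed

\section{The matching condition}\label{se:match}

\subsection{Oscillating Jacobi fields}
Let $\theta',\theta''$ be the polar angles of $x',x''$. On $\cC$, the function $r^\gamma e^{i(j\theta''+k\theta')}$ is a Jacobi field if and only if $\gamma(\gamma+1)=2(j^2+k^2)-2$. For even functions $j+k$ is even. Then all exponents are $\ge1$ or $\le-2$, except for $j=k=0$. In that case they are $\gamma$ and $\bar\gamma$, where from now on
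\[
 \gamma:=-\tfrac12+i\omega,\qquad \omega:=\tfrac{\sqrt7}2,\qquad \tau:=1-\gamma=\tfrac32-i\omega .
\]

Let $C^{k,1/2}_\delta$ denote the weighted H\"older space of even functions of size $O(r^\delta)$ on $\Sigma\setminus P$. We use the standard theory of conical operators \cite{lomc,maz}. It says that $L\colon C^{2,1/2}_\delta\to C^{0,1/2}_{\delta-2}$ is Fredholm unless $\delta$ is the real part of an exponent. The index drops by the number of exponents crossed as $\delta$ increases, and the indices at $\delta$ and $-1-\delta$ are opposite.

Between $-\frac32$ and $\frac12$ there are $24$ exponents, two for each cone. So the index for $\delta=\frac12$ is $-12$, and there $L$ is injective by Thm.~\ref{th:nondeg}. We fix a $12$-dimensional complement $Z$ of its range. By unique continuation we can take $Z$ to consist of smooth even functions supported away from $P$. For each $\xi\in\C^P$ there is then a unique even function $\psi_\xi$ with
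\begin{equation}\label{psi}
 \psi_\xi=\Re(\xi_qr^\gamma)+O(r^{1/2})\quad\text{near each }q\in P,\qquad z(\xi):=L\psi_\xi\in Z .
\end{equation}
The map $z$ is real linear. Let $\cL\subset\C^P$ be its kernel.

We split $\R^P=V_0\oplus V_1\oplus V_2\oplus V_3$ as follows. The space $V_0$ consists of the constants. Functions in $V_1$ are constant on classes and have sum zero. Functions in $V_2$ are constant on types and have sum zero on each class. Functions in $V_3$ have sum zero on each type. The dimensions are $1,2,3,6$.

\begin{lemma}\label{le:lagr}
There are unit complex numbers $\zeta_j$ such that $\cL=\bigoplus_j\zeta_jV_j$.
\end{lemma}
\begin{proof}
Green's formula gives $\Im\sum_q\bar\xi_q\xi'_q=0$ for $\xi,\xi'\in\cL$. Also, $\dim\cL\ge12$.

The space $\cL$ is invariant under the isometries of $\Sigma$. These include the coordinate permutations, which act absolutely irreducibly on $V_0,V_1,V_2$. The reflections act by distinct characters on the six lines of $V_3$ given by the types, and these lines are permuted transitively. So the $V_j$ are absolutely irreducible and pairwise inequivalent.

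Hence $\cL=\bigoplus V_j\otimes N_j$ with real subspaces $N_j\subset\C$. Green's formula excludes $N_j=\C$, and the dimension bound then excludes $N_j=0$.
\end{proof}

\subsection{The neck}
An $O(2)\times O(2)$-invariant hypersurface is given by a unit speed profile curve $(x,y)=(|x''|,|x'|)$ with tangent angle $\vartheta$. It is minimal if
\begin{equation}\label{profile}
 \dot\vartheta=\frac{\cos\vartheta}y-\frac{\sin\vartheta}x .
\end{equation}
Let $S^+$ be the smooth hypersurface whose profile leaves the axis orthogonally at $(1,0)$; see \cite{ale}. We call the orbit of this point its \emph{core circle}. Exchanging $x'$ and $x''$ gives~$S^-$.

\begin{lemma}\label{le:neck}
\ia\ Along the profile, $r$ increases strictly. Outside a compact set, $S^\pm$ is the normal graph over $\cC$ of $\pm\Re(c_0r^\gamma)+O(r^{-2})$, where $c_0\ne0$.\\
\ii\ A bounded even Jacobi field on $S^\pm$ with mean zero on the core circle vanishes.
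\end{lemma}
\begin{proof}
\ia\ Initially $\vartheta=\frac\pi2$ and $\dot\vartheta=-\frac12$. Afterwards \eqref{profile} keeps $\vartheta$ in $(0,\frac\pi2)$, so $\dot x,\dot y>0$. Let $\beta$ be the polar angle of $(x,y)$ and $\psi:=\vartheta-\beta$. Then
\[
 r\dot\beta=\sin\psi,\qquad r\dot\psi=2\cot2\beta\cos\psi-3\sin\psi,\qquad \dot r=\cos\psi .
\]
The positive function $\sin2\beta\cos\psi$ has derivative $3r^{-1}\sin2\beta\sin^2\psi$. So the non-constant orbit $(\beta,\psi)$ stays in a compact set and converges to $(\frac\pi4,0)$. With $\log r$ as time, this point is a sink with eigenvalues $-\frac32\pm i\omega$, which gives the expansion.

\ii\ Consider a Fourier component $f\,e^{i(j\theta''+k\theta')}$ on $S^+$. For $j=k=0$ a smooth solution is determined by its value on the core circle, so $f=0$. Otherwise the exponents on $\cC$ show that the bounded function $f$ tends to zero at infinity.

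The equation for $f$ has the potential $|A|^2-j^2/x^2-k^2/y^2$. Translations show that $\dot y$ solves it for $(j,k)=(1,0)$, and $\dot x$ solves it for $(0,1)$. Both tend to $1/\sqrt2$. For $j\ne0$ the maximum principle applied to $f/\dot y$ gives $f=0$. For $j=0$ we have $|k|\ge2$. Then $f/\dot x$ also vanishes at the core, and the same argument applies.
\end{proof}

\subsection{Solutions with odd degree}
For $\lambda\in(0,\infty)^P$, the scaled neck $\lambda_qS^{\sigma(q)}$ has the leading term $\Re(\xi_qr^\gamma)$ with
\[
 \xi_q(\lambda):=\sigma(q)\,c_0\,\lambda_q^\tau .
\]
So the \emph{matching condition} is $\xi(\lambda)\in\cL$. Let $\zeta$ be the operator which acts as $\zeta_j$ on $V_j\otimes\C$. The condition says that $\lambda$ is a zero of
\[
 B_\sigma\colon(0,\infty)^P\to\R^P,\qquad B_\sigma(\lambda):=\sigma\cdot\Im\bigl(\zeta^{-1}\xi(\lambda)\bigr),
\]
where the product is taken componentwise. The following arguments do not need the values of the $\zeta_j$.

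\begin{lemma}\label{le:isol}
All zeros of $B_\sigma$ are isolated.
\end{lemma}
\begin{proof}
We use Ax's theorem \cite[Thm.~3]{ax}: if $n\ge1$ complex power series without constant term are linearly independent over $\Q$, then they and their exponentials generate a field of transcendence degree at least $n+1$ over~$\C$.

Through a non-isolated zero $\lambda^0$ there is a non-constant real analytic arc of zeros. Along it, the power series $\log(\lambda_q/\lambda_q^0)$ generate a free abelian group. Let $y_1,\dots,y_k$ be a basis, write $\log(\lambda_q/\lambda^0_q)=\sum_jn_{qj}y_j$, and set $w_j:=e^{\tau y_j}$. Then $\xi(\lambda)=\Phi(w)$, where
\[
 \Phi\colon(\C^*)^k\to\C^P,\qquad \Phi_q(w):=\xi_q(\lambda^0)\prod_jw_j^{n_{qj}},
\]
is a holomorphic immersion.

Since $\cL\cap i\cL=0$, every smooth stratum of the real semialgebraic set $\Phi^{-1}(\cL)$ is totally real. So this set has dimension at most $k$. Therefore the $w_j,\bar w_j$ generate a field of transcendence degree at most $k$. Adjoining the $y_j$ raises it to at most~$2k$.

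But $\tau\notin\R$ and the $y_j$ are real, so the $2k$ series $\tau y_j,\bar\tau y_j$ are linearly independent over $\Q$. This contradicts Ax's theorem.
\end{proof}

\begin{proposition}\label{pr:degree}
For $\sigma=\sigma_1$ and $\sigma=\sigma_2$, the map $B_\sigma$ has a zero of odd local degree.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the group of permutations of $P$ which map types to types, classes to classes, and $\sigma$ to $\pm\sigma$. It commutes with $\zeta$, and hence with $B_\sigma$. For both patterns it preserves one of the three classes, so it is a $2$-group.

By Smith theory, an equivariant self-map of a representation sphere of a $2$-group has the same degree modulo $2$ as its restriction to the fixed sphere; see \cite[Ch.~II]{die}. In view of Lemma~\ref{le:isol}, it suffices to find a zero of odd degree for the restriction of $B_\sigma$ to $\Gamma$-invariant $\lambda$.

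\emph{The pattern $\sigma_1$.} The group has two orbits: the class $\{14,23\}$ and its complement. Let $\lambda_2$ and $\lambda_1$ be the respective values of $\lambda$. The restrictions of $\sigma_1$ to these orbits, extended by zero, lie in $V_3$ and $V_1$. So the equations are
\[
 \Im(c_0\lambda_1^\tau/\zeta_1)=0,\qquad \Im(c_0\lambda_2^\tau/\zeta_3)=0 .
\]
They have nondegenerate solutions, since $\omega\ne0$.

\emph{The pattern $\sigma_2$.} There are three orbits: the class $\{12,34\}$, and the positive and the negative points of the other two classes. Let $-z_0$, $z_+$, $-z_-$ be the respective values of $\xi$. The three numbers $z_0,z_\pm$ range independently over the spiral $\mathcal S:=\{c_0s^\tau\mid s>0\}$. With $z_1:=\frac12(z_+-z_-)$ the equations are
\begin{equation}\label{three}
 z_++z_-\in\R\zeta_3,\qquad (-z_0,z_1)\in\R\zeta_0(1,1)+\R\zeta_1(2,-1).
\end{equation}
The spiral crosses all rays from $0$ at a constant non-zero angle. So near a solution with $z_+=z_-$, the first equation is regular. It defines an analytic curve with a parameter $s$, where $s\mapsto-s$ exchanges $z_+$ and $z_-$. Along it $z_1$ is odd in $s$, and $z_1'(0)\ne0$.

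If $\zeta_0\ne\pm\zeta_1$, the second equation reads $z_0=Nz_1$ for a real linear isomorphism $N$ of $\C$. The regular arc $Nz_1(s)$ through $0$ meets $\mathcal S$ at points arbitrarily close to~$0$. Its direction tends to a radial one, so these intersections are eventually transversal. They give nondegenerate solutions.

If $\zeta_0=\pm\zeta_1$, the second equation reads $\Im(z_0/\zeta_0)=0=\Im(z_1/\zeta_0)$. The condition on $z_0$ has nondegenerate solutions. The function $\Im(z_1(s)/\zeta_0)$ is odd, and its zero $s=0$ is isolated by Lemma~\ref{le:isol}. So it changes sign there, and the degree is~$\pm1$.
\end{proof}

\section{Minimal hypersurfaces}\label{se:min}

\begin{theorem}\label{th:glue}
Suppose $B_\sigma$ has a zero $\lambda^0$ of non-zero local degree. Then for every constant metric on $T$ sufficiently close to the euclidean one, $M_\sigma$ is isotopic to a smooth embedded minimal hypersurface.
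\end{theorem}
\begin{proof}
Let $\lambda$ range over a small closed ball about $\lambda^0$ containing no other zero. Let $\epsilon:=e^{-2\pi n/\omega}$ with a large integer $n$. Then $\xi:=\xi(\epsilon\lambda)=\epsilon^{3/2}\xi(\lambda)$. All constants below are independent of $\epsilon$ and $\lambda$.

\emph{Step 1: An approximate solution.}
Put $\rho:=\epsilon^{3/5}$. For $r\le\rho$ we take the necks $q+\epsilon\lambda_qS^{\sigma(q)}$. For $r\ge2\rho$ we take the normal graph of $\psi_\xi$ over $\Sigma$. Where $r$ is comparable to $\rho$, both are graphs over $\cC$. By Lemma~\ref{le:neck} and \eqref{psi}, their heights differ from $\Re(\xi_qr^\gamma)$ by
\[
 O\bigl(\epsilon^3\rho^{-2}+\rho^3+\epsilon^{3/2}\rho^{1/2}\bigr)=O(\epsilon^{9/5}).
\]
We interpolate with a radial cut-off. This gives a closed $\iota$-invariant hypersurface~$M$, depending smoothly on $\lambda$. On $M$ we have $r\ge\epsilon/C$, and $M$ has an embedded tubular neighbourhood of width $r/C$. Since $r$ increases along the profiles, $M$ is isotopic to~$M_\sigma$.

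For even functions on $M$ let $\|\phi\|_2$ be the scale-invariant $C^{2,1/2}$ norm of $\phi$, and let $\|f\|_0$ be the scale-invariant $C^{0,1/2}$ norm of $r^2f$. We transfer $Z$ to $M$ by the graph map, and we choose the sign of the mean curvature $H$ so that its linearization is the Jacobi operator $L_M$.

On the necks $H=0$, in the transition regions $H=O(\epsilon^{9/5}\rho^{-2})$, and elsewhere $H=z(\xi)+O(\epsilon^3r^{-4})$. Hence
\begin{equation}\label{error}
 \|H-z(\xi)\|_0\le C\epsilon^{9/5}.
\end{equation}

\emph{Step 2: The linear problem.}
We claim that
\begin{equation}\label{linear}
 \|\phi\|_2+|z|\le C\,\|L_M\phi-z\|_0
\end{equation}
for all $z\in Z$ and all even $\phi$ with mean zero on the twelve core circles. If this fails, Schauder estimates give a sequence with $\epsilon\to0$, $\sup|\phi|+|z|=1$, and $\|L_M\phi-z\|_0\to0$.

A subsequence converges on $\Sigma\setminus P$ to a bounded solution of $L\phi=z$. No exponent has real part in $[0,\frac12]$, so this limit lies in $C^{2,1/2}_{1/2}$. By the choice of $Z$ we get $z=0$, and then $\phi=0$ by Thm.~\ref{th:nondeg}.

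So the points where $|\phi|$ is maximal approach $P$. Rescale by the value of $r$ at these points. In the limit we obtain a non-zero bounded even Jacobi field, either on a scaled copy of $S^\pm$ or on $\cC\setminus\{0\}$. The first case contradicts Lemma~\ref{le:neck}\ii. The second is impossible because no exponent has real part zero. This proves \eqref{linear}.

The map $(\phi,z)\mapsto L_M\phi-z$ has index zero, as we have added twelve unknowns and twelve constraints. So it is an isomorphism.

\emph{Step 3: The nonlinear problem.}
The normal graph of $\phi$ over $M$ has mean curvature $H+L_M\phi+\mathcal N(\phi)$, where $\mathcal N(0)=0$. By scaling,
\[
 \|\mathcal N(\phi)-\mathcal N(\tilde\phi)\|_0\le C\epsilon^{-1}\bigl(\|\phi\|_2+\|\tilde\phi\|_2\bigr)\|\phi-\tilde\phi\|_2
\]
as long as both norms are small compared with $\epsilon$. By \eqref{error} and \eqref{linear}, the contraction principle gives a pair $(\phi,z)$ of size $O(\epsilon^{9/5})$ such that the graph of $\phi$ has mean curvature $z(\xi)+z\in Z$. The pair depends continuously on $\lambda$. The graph is embedded, since $\epsilon^{9/5}$ is small compared with~$r$.

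For fixed $\epsilon$ the same argument applies when the mean curvature of these graphs is taken with respect to a constant metric close enough to the euclidean one. Indeed, $\iota$ remains an isometry, and the equation changes by a term which is arbitrarily small in $C^1$.

\emph{Step 4: The choice of $\lambda$.}
It remains to find a zero of the continuous map
\[
 \lambda\mapsto\epsilon^{-3/2}\bigl(z(\xi)+z\bigr)=z\bigl(\xi(\lambda)\bigr)+O(\epsilon^{3/10})\in Z .
\]
The linear maps $z$ and $\Im\circ\,\zeta^{-1}$ have the same kernel $\cL$, and both are onto. So $z(\xi(\lambda))$ and $B_\sigma(\lambda)$ differ by a linear isomorphism. For small $\epsilon$ our map therefore has non-zero degree on the ball, and hence a zero. The corresponding graph is minimal, and smooth by elliptic regularity.
\end{proof}

We can now answer the question of the introduction.

\begin{theorem}\label{th:main}
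Let $\Lambda'\subset\R^4$ be any lattice of rank four.\\
\ia\ There is a smooth, connected, properly embedded, $\Lambda'$-periodic minimal hypersurface of $\R^4$ whose quotient by $\Lambda'$ is diffeomorphic to a closed hyperbolic $3$-manifold. There is another one whose quotient has the geometry $\SL$.\\
\ii\ The Thurston geometries which occur in $\R^4/\Lambda'$ are exactly $\R^3$, $\Hy^2\times\R$, $\SL$, and $\Hy^3$.
\end{theorem}
\begin{proof}
\ia\ Let $\sigma$ be $\sigma_1$ or $\sigma_2$. By Prop.~\ref{pr:degree} and Thm.~\ref{th:glue}, for each lattice $\Lambda_1$ near $\Lambda$ there is an embedded $\Lambda_1$-periodic minimal hypersurface $\widetilde M\subset\R^4$ with quotient $M_\sigma$. It is connected by Lemma~\ref{le:patch}.

The rational span of $\Lambda'$ is dense in $\R^4$, so we can choose $\Lambda_1$ inside it. Then $\Lambda'\subset\frac1N\Lambda_1$ for some integer $N\ge1$. Thus $\frac1N\widetilde M$ is $\Lambda'$-periodic, and its quotient is a finite cover of $M_\sigma$. Props.~\ref{pr:hyp} and~\ref{pr:sl} give the claim.

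\ii\ A linear subtorus has the geometry $\R^3$. For $\Hy^2\times\R$, project orthogonally along a vector of $\Lambda'$ onto a flat $3$-torus. This torus contains an embedded minimal surface of genus three \cite{mee,tra}, whose preimage is minimal and diffeomorphic to its product with a circle.

Conversely, on a closed minimal hypersurface the forms $dx_k$ are harmonic and span each cotangent space. So the first Betti number is at least three. Closed manifolds with the geometries $\Sp^3$, $\Sp^2\times\R$, Nil, or Sol have first Betti number at most two.
\end{proof}

It remains open which closed hyperbolic $3$-manifolds occur, even up to commensurability. Sign patterns with larger periods supply further candidates. To realize them by our method, Thm.~\ref{th:nondeg} and the matching condition would have to be extended to larger tori.

\end{document}
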